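# A short proof of the Ioffe–Levit theorem on mean-field ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioffe and Levit showed that logarithmic limits of ground states of mean-field spin models in a transverse field are fixed points of a Lax–Oleinik semigroup. Their proof uses a stochastic representation and large deviations on path space. We give a short elementary proof. The main step is to pair the eigenvalue equation with an exponential test vector. This gives the limiting Hamilton–Jacobi equation as an equality at every point where the limit is touched from below, including boundary points.

## 1. Statement and background

### The model

Let $d\ge2$. Let $B=(\lambda_{\alpha\beta})$ be a symmetric irreducible $d\times d$ matrix with nonnegative entries and zero diagonal. Call $\alpha\beta$ an *edge* if $\lambda_{\alpha\beta}>0$. Put
$$\Delta=\Big\{x\in[0,1]^d:\sum_\alpha x_\alpha=1\Big\},\qquad \Delta_N=\Delta\cap N^{-1}\mathbb Z^d .$$
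A configuration $\sigma\in\{1,\dots,d\}^N$ has *type* $m\in\Delta_N$ if each label $\alpha$ occurs $Nm_\alpha$ times. Let $c_N(m)$ be the number of these configurations, and let $|m\rangle$ be the sum of their basis vectors divided by $\sqrt{c_N(m)}$.

For a continuous function $F:\Delta\to\mathbb R$, consider
$$\mathcal H_N=-NF(M^N)-\sum_{i=1}^NB_i\qquad\text{on }(\mathbb C^d)^{\otimes N}.$$
Here $F(M^N)$ multiplies configurations of type $m$ by $F(m)$, and $B_i$ acts as $B$ on the $i$-th factor.

By the Perron–Frobenius theorem, the bottom eigenvalue $E_N$ has a unique positive unit eigenvector. By uniqueness it is permutation invariant, so it has the form
$$\sum_{m\in\Delta_N}h_N(m)|m\rangle,\qquad h_N=e^{-N\psi_N}.$$
Extend $\psi_N$ to $\Delta$ by linear interpolation. We use only that the extension is continuous and that its value at $x$ is a convex combination of lattice values within distance $O(1/N)$ of $x$.

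For $x\in\Delta$ and $p,v\in\mathbb R^d$, with sums over ordered pairs, define
$$H(x,p)=\sum_{\alpha,\beta}\lambda_{\alpha\beta}\sqrt{x_\alpha x_\beta}\,\big(\cosh(p_\alpha-p_\beta)-1\big),\qquad L(x,v)=\sup_p\{p\cdot v-H(x,p)\},$$
$$V(x)=-F(x)-\sum_{\alpha,\beta}\lambda_{\alpha\beta}\sqrt{x_\alpha x_\beta},\qquad W=V-\min V,\qquad \mathcal M=\{W=0\}.$$
A *curve* is an absolutely continuous map $\gamma:[0,T]\to\Delta$, where $T\ge0$. Its *action* is
$$S(\gamma)=\int_0^T\big(L(\gamma,\dot\gamma)+W(\gamma)\big)\,dt\in[0,\infty].$$
Let $D(x,y)$ be the infimum of the action over curves of any duration from $x$ to $y$.

**Theorem.**

**(a)** The sequence $(\psi_N)$ is precompact in $C(\Delta)$.

**(b)** $E_N/N\to\min V$.

**(c)** Every local minimum of a subsequential limit $\psi$ lies in $\mathcal M$. If $F$ is Lipschitz, in particular if it is a polynomial, then $\mathcal M$ lies in the relative interior of $\Delta$.

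**(d)** Every subsequential limit $\psi$ satisfies, for all $T\ge0$ and $m\in\Delta$,
$$\psi(m)=\inf\big\{\psi(\gamma(0))+S(\gamma)\ :\ \gamma:[0,T]\to\Delta,\ \gamma(T)=m\big\},\tag{1}$$
$$\psi(m)=\min_{z\in\mathcal M}\{\psi(z)+D(z,m)\}.\tag{2}$$

For polynomial $F$, and without (2), this is Theorem A of Ioffe and Levit [IL]. Their printed statement has a normalization error involving the row sums of $B$. Section 5 gives the exact correspondence.

### Previous results

The only proof of the full theorem that I know is the one in [IL]. It uses Feynman–Kac and Girsanov formulas, a sample-path large deviation principle, Varadhan's lemma, and equicontinuity estimates for the transition kernel. The large deviation principle is obtained there, in outline, from projective limits and an inverse contraction principle.

Variational formulas of the type (b) are classical in mean-field theory [RW]. Bapst and Semerjian [BaS] give a WKB treatment of spin-$\frac12$ models. Klein and Rosenberger [KR] prove Agmon estimates for a class of difference operators. For diffusions, weak KAM limits are studied in [A] and recently in [GH].

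Another possible route combines convergence of monotone schemes [BS] with a comparison or representation theorem for viscosity solutions [FS, IM]. Gao and Liu [GL] use monotone schemes for chemical master equations whose rates are locally Lipschitz. Here the boundary needs additional work, because the coefficients $\sqrt{x_\alpha x_\beta}$ are not Lipschitz and $H$ loses coercivity on the faces of $\Delta$.

### What is new

The contribution is the proof. Beyond calculus, it uses only the Perron–Frobenius and Arzelà–Ascoli theorems. It needs no stochastic process, no large deviation theorem, no existence or regularity of minimizing curves, and no theorem from viscosity or weak KAM theory. There are three simplifications.

- Compactness follows by keeping one term of the eigenvalue equation.
- A single identity, Lemma 2, gives the energy, locates the minima, and supplies everything we need to know about $\psi$ for (1).
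- One scaling inequality, (5), lets us treat boundary and interior points together.

The argument also gives (2) and allows continuous $F$.

Several ideas are borrowed. The pairing in Lemma 2 is the "mixed estimator" of quantum Monte Carlo [FMNR], and taking logarithmic limits of pairings is in the spirit of [KM]. Equality at one-sided contact points, and its use with inf-convolutions, is due to Barron and Jensen [BJ]. The inward shift in Lemma 3 follows Soner [So]. Multiplying a subsolution by a constant below one is Ishii's device [I]. Formulas of the form (2) are standard in weak KAM theory [FS, IM]. No result from these works is assumed.

Below, $|\cdot|$ is the Euclidean norm, $e_\alpha$ are the coordinate vectors, and $C$ denotes constants independent of $N$ and of the points considered.

## 2. Compactness

Let $m$ and $m'=m+(e_\beta-e_\alpha)/N$ be distinct points of $\Delta_N$. A configuration of type $m$ has $Nm_\alpha$ sites at which $\alpha$ can be changed to $\beta$. Hence
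$$\langle m'|\sum_iB_i|m\rangle=\lambda_{\alpha\beta}Nm_\alpha\sqrt{c_N(m)/c_N(m')}=N\lambda_{\alpha\beta}\sqrt{m_\alpha m'_\beta}.$$
So on permutation-invariant vectors, $-\mathcal H_N/N$ acts as the symmetric matrix
$$(A_Nf)(m)=F(m)f(m)+\sum_{\alpha,\beta}\lambda_{\alpha\beta}\sqrt{m_\alpha\big(m_\beta+\tfrac1N\big)}\;f\Big(m+\frac{e_\beta-e_\alpha}N\Big),\tag{3}$$
where terms with $m_\alpha=0$ are omitted. With $r_N=E_N/N$, we have
$$A_Nh_N=-r_Nh_N,\qquad |r_N|\le\|F\|_\infty+\|B\|.$$

A *transfer of size $s>0$* is a move $x\to x+s(e_\beta-e_\alpha)$ between two points of $\Delta$, where $\alpha\beta$ is an edge.

**Lemma 1.** Any $x,y\in\Delta$ are joined by at most $d^2$ transfers, each of size at most $|x-y|$. If $x,y\in\Delta_N$, the intermediate points can be taken in $\Delta_N$.

*Proof.* If $x\ne y$, choose $\alpha,\beta$ with $x_\alpha>y_\alpha$ and $x_\beta<y_\beta$. Carry the mass $\min(x_\alpha-y_\alpha,\,y_\beta-x_\beta)$ along a simple path from $\alpha$ to $\beta$, one edge at a time. Afterwards at least one more coordinate agrees with $y$, and no coordinate is further from its target. Repeat at most $d$ times. ∎

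**Proof of (a).** Keep one off-diagonal term in the eigenvalue equation. Since the others are nonnegative, there is a constant $C_0$ such that, for every edge $\alpha\beta$ and $m,m'$ as above,
$$\sqrt{m_\alpha m'_\beta}\;h_N(m')\le C_0h_N(m).$$
Split a lattice transfer $x\to y$ of size $s=k/N$ into $k$ such steps. At step $j$ we have $m_\alpha\ge(k+1-j)/N$ and $m'_\beta\ge j/N$. Multiplying the $k$ inequalities gives
$$\frac{h_N(y)}{h_N(x)}\le\frac{(C_0N)^k}{k!}\le\Big(\frac{eC_0}s\Big)^k .$$
Thus $\psi_N(x)-\psi_N(y)\le s\log(eC_0/s)\le C\sqrt s$. By Lemma 1 and interpolation,
$$|\psi_N(x)-\psi_N(y)|\le C\sqrt{|x-y|+1/N}\qquad(x,y\in\Delta).$$
Since each $\psi_N$ is continuous, the sequence is equicontinuous. Also $\sum h_N^2=1$ and $|\Delta_N|\le(N+1)^d$, so $\min\psi_N\to0$. The Arzelà–Ascoli theorem applies. ∎

## 3. The contact identity

Fix any subsequential limit $\psi$. Pass to a subsequence along which $\psi_N\to\psi$ uniformly and $r_N$ converges to some $r$. Local minima are taken relative to $\Delta$. They need not be strict and may lie on the boundary.

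**Lemma 2.** If $\phi$ is a polynomial and $\psi+\phi$ has a local minimum at $x\in\Delta$, then
$$H(x,\nabla\phi(x))=V(x)-r.\tag{4}$$

*Proof.* Adding $K|\cdot-x|^2$ to $\phi$, with $K$ large, makes $x$ the unique global minimizer and does not change $\nabla\phi(x)$.

Put $f=e^{-N\phi}$. By (3), Taylor's formula and the symmetry of $B$,
$$\frac{A_Nf}{f}(m)=F(m)+\sum_{\alpha,\beta}\lambda_{\alpha\beta}\sqrt{m_\alpha m_\beta}\,e^{\partial_\alpha\phi(m)-\partial_\beta\phi(m)}+o(1)=H(m,\nabla\phi(m))-V(m)+o(1),$$
uniformly on $\Delta_N$. Since $A_N$ is symmetric, $\langle h_N,A_Nf\rangle=-r_N\langle h_N,f\rangle$. Therefore
$$-r_N=\sum_{m\in\Delta_N}\mu_N(m)\big[H(m,\nabla\phi(m))-V(m)\big]+o(1),$$
where $\mu_N$ is the probability vector proportional to $h_Nf=e^{-N(\psi_N+\phi)}$.

Outside any given neighbourhood of $x$, the function $\psi+\phi$ exceeds its minimum by at least some $\eta>0$. Comparison with a lattice point nearest to $x$ shows that the $\mu_N$-mass outside that neighbourhood is at most $(N+1)^de^{-N\eta/2}$ for large $N$. So $\mu_N$ concentrates at $x$, and (4) follows. ∎

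**Proof of (b) and (c).** Given $x\in\Delta$, let $x_K$ minimize $\psi+K|\cdot-x|^2$. Since $H\ge0$, Lemma 2 gives $V(x_K)\ge r$. As $K\to\infty$ we have $x_K\to x$, so $V(x)\ge r$.

Taking $\phi=0$ shows that $V=r$ at every local minimum of $\psi$, and $\psi$ has at least one. Hence $r=\min V$, and all local minima lie in $\mathcal M$. By (a), every limit point of the bounded sequence $(r_N)$ arises as such an $r$. This proves (b).

Finally, let $F$ be Lipschitz and let $x$ be a boundary point. By irreducibility there is an edge with $x_\alpha>0=x_\beta$. A transfer of small size $s$ from $\alpha$ to $\beta$ increases $\sqrt{x_\alpha x_\beta}$ by $\sqrt{(x_\alpha-s)s}$. It decreases $F$, and each other square root in $V$, by at most $O(s)$, because the only decreasing coordinate is positive. So $V$ strictly decreases for small $s$, and $x\notin\mathcal M$. ∎

## 4. The variational formulas

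The function $H(x,\cdot)$ is even and convex, and it vanishes at $0$. Together with the form of its coefficients, this gives, for $0<\theta<1$,
$$H(x,\theta p)\le\theta H(x,p)\le H(y,p)\qquad\text{if }y\ge\theta x\text{ coordinatewise}.\tag{5}$$

Call $u\in C(\Delta)$ a *subsolution* if $H(y,\nabla\phi(y))\le W(y)$ whenever $\phi$ is a polynomial and $y$ minimizes $u+\phi$ over $\Delta$. By Lemma 2 and (b), $\psi$ is a subsolution. We will apply the next lemma once to $\psi$ and once to $D(\cdot,m)$.

**Lemma 3.** Let $u$ be a subsolution and $\varepsilon>0$. There is a Lipschitz function $\tilde u$ on $\Delta$ with $\|\tilde u-u\|_\infty\le\varepsilon$ such that, for every $x\in\Delta$, some polynomial $q$ satisfies
$$q\ge\tilde u\ \text{ on }\Delta,\qquad q(x)=\tilde u(x),\qquad H(x,\nabla q(x))\le W(x)+\varepsilon .$$

*Proof.* Choose $\delta\in(0,1)$ so that $u$ and $W$ vary by at most $\varepsilon$ over distances up to $2\delta$. Choose $K>2\|u\|_\infty(d/\delta)^2$. Write $x^\delta=(1-\delta)x+\delta(\frac1d,\dots,\frac1d)$ and set
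$$q_y(x)=u(y)+K|x^\delta-y|^2,\qquad \tilde u=\min_{y\in\Delta}q_y .$$
The $q_y$ are uniformly Lipschitz on $\Delta$, so $\tilde u$ is Lipschitz.

Fix $x$, let $y$ attain the minimum, and take $q=q_y$. Comparison with the competitor $x^\delta$ gives
$$u(y)\le\tilde u(x)\le u(x^\delta),\qquad |x^\delta-y|\le\delta/d .$$
Hence $y\ge(1-\delta)x$. Also, both $y$ and $x^\delta$ lie within $2\delta$ of $x$, so $|\tilde u(x)-u(x)|\le\varepsilon$.

Put $p=2K(x^\delta-y)$. Since $y$ minimizes $u+K|x^\delta-\cdot|^2$, we have $H(y,p)\le W(y)$. Since $\nabla q(x)=(1-\delta)p$, inequality (5) gives
$$H(x,\nabla q(x))\le H(y,p)\le W(y)\le W(x)+\varepsilon.\qquad∎$$

**Lemma 4.** For each $m\in\Delta$, the function $u=D(\cdot,m)$ is finite and continuous, and it is a subsolution.

*Proof.* Concatenating curves gives the triangle inequality for $D$. Since $L$ is even in $v$, reversing curves shows that $D$ is symmetric.

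*Continuity.* Carry out a transfer of size $\tau^2$ along the curve $\gamma(t)=x+t\tau(e_\beta-e_\alpha)$, $0\le t\le\tau$. Then $\gamma_\alpha\ge\tau(\tau-t)$ and $\gamma_\beta\ge\tau t$. Since $\cosh\xi-1\ge\xi^2/2$,
$$H(\gamma(t),p)\ge a(t)(p_\beta-p_\alpha)^2,\qquad a(t)=\lambda_{\alpha\beta}\,\tau\sqrt{t(\tau-t)} .$$
Hence $L(\gamma,\dot\gamma)\le\tau^2/(4a(t))$. Using $\int_0^\tau dt/\sqrt{t(\tau-t)}=\pi$, we get
$$S(\gamma)\le\Big(\frac{\pi}{4\lambda_{\alpha\beta}}+\max W\Big)\tau .$$
By Lemma 1, $D(x,y)\le C\sqrt{|x-y|}$ for all $x,y$. So $u$ is finite and continuous.

*Subsolution property.* Let $y$ minimize $u+\phi$. Put $p=-\nabla\phi(y)$ and $v=\nabla_pH(y,p)$, that is,
$$v_\alpha=2\sum_\beta\lambda_{\alpha\beta}\sqrt{y_\alpha y_\beta}\,\sinh(p_\alpha-p_\beta).$$
By convexity, $L(y,v)=p\cdot v-H(y,p)$. Also $\sum_\alpha v_\alpha=0$, and $v_\alpha=0$ whenever $y_\alpha=0$.

Fix $\theta\in(0,1)$. For small $t\ge0$, the point $y_t=y+t\theta v$ therefore lies in $\Delta$ and satisfies $y_t\ge\theta y$. By (5), $L(y_t,\theta v)\le\theta L(y,v)$. Consequently
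$$\phi(y)-\phi(y_t)\le u(y_t)-u(y)\le D(y,y_t)\le t\big(\theta L(y,v)+W(y)\big)+o(t).$$
The left side is $t\theta\,p\cdot v+o(t)$. Dividing by $t$ and letting $t\to0$ gives $\theta H(y,p)\le W(y)$. Now let $\theta\to1$. ∎

**Proof of (d).**

*Step 1: the upper bound.* We show that every curve $\gamma:[0,T]\to\Delta$ satisfies
$$\psi(\gamma(T))\le\psi(\gamma(0))+S(\gamma).\tag{6}$$
Apply Lemma 3 to $\psi$, obtaining $\tilde\psi$. The function $\tilde\psi\circ\gamma$ is absolutely continuous. Let $t\in(0,T)$ be a time at which both it and $\gamma$ are differentiable, and take the polynomial $q$ for the point $\gamma(t)$. Then $(q-\tilde\psi)\circ\gamma$ has a minimum at $t$. So at that time
$$(\tilde\psi\circ\gamma)'=\nabla q(\gamma)\cdot\dot\gamma\le L(\gamma,\dot\gamma)+H(\gamma,\nabla q(\gamma))\le L(\gamma,\dot\gamma)+W(\gamma)+\varepsilon .$$
Integrating and letting $\varepsilon\to0$ proves (6). This gives "$\le$" in both (1) and (2).

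*Step 2: the lower bound in (2).* Fix $m\in\Delta$ and $\varepsilon\in(0,1)$. Apply Lemma 3 to $u=D(\cdot,m)$, with $\varepsilon^2$ in place of $\varepsilon$. Let $z_\varepsilon$ minimize $\psi+(1-\varepsilon)\tilde u$, and take the polynomial $q$ for this point. Then $z_\varepsilon$ also minimizes $\psi+(1-\varepsilon)q$. By Lemma 2 and (5),
$$W(z_\varepsilon)=H\big(z_\varepsilon,(1-\varepsilon)\nabla q(z_\varepsilon)\big)\le(1-\varepsilon)\big(W(z_\varepsilon)+\varepsilon^2\big).$$
Thus $W(z_\varepsilon)\le\varepsilon$. Comparing $z_\varepsilon$ with the competitor $m$, where $u(m)=0$, gives
$$\psi(z_\varepsilon)+(1-\varepsilon)D(z_\varepsilon,m)\le\psi(m)+2\varepsilon^2 .$$
Any limit point $z$ of $z_\varepsilon$ as $\varepsilon\to0$ therefore lies in $\mathcal M$ and satisfies $\psi(z)+D(z,m)\le\psi(m)$. This proves (2).

*Step 3: the lower bound in (1).* Fix $T\ge0$ and $\varepsilon>0$. Take a curve $\gamma$ from this $z$ to $m$ with $\psi(z)+S(\gamma)\le\psi(m)+\varepsilon$. Waiting at $z$ costs nothing, since $L(z,0)=W(z)=0$. So we may assume that $\gamma$ has duration at least $T$.

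Split $\gamma$ into an initial part $\gamma_1$ and a final part $\gamma_2$, the latter parametrized by $[0,T]$. Applying (6) to $\gamma_1$ gives
$$\psi(\gamma_2(0))+S(\gamma_2)\le\psi(z)+S(\gamma_1)+S(\gamma_2)\le\psi(m)+\varepsilon .$$
This proves (1) and completes the proof of the theorem. ∎

Every limit has $\min\psi=0$. So if $\mathcal M=\{z\}$, formula (2) shows that the whole sequence $\psi_N$ converges uniformly to $D(z,\cdot)$.

## 5. Correspondence with the statement in [IL]

Our $H$ and $L$ are the $\mathcal H_0$ and $\mathcal L_0$ of [IL]. Put $\lambda_\alpha=\sum_\beta\lambda_{\alpha\beta}$ and $\ell(x)=\sum_\alpha\lambda_\alpha x_\alpha$. Theorem A of the arXiv text uses the potential
$$V^{\rm IL}(x)=\tfrac12\sum_{\alpha,\beta}\lambda_{\alpha\beta}\big(\sqrt{x_\alpha}-\sqrt{x_\beta}\big)^2-F(x)=V(x)+\ell(x).$$
It states that $E_N/N\to-\lambda+\min V^{\rm IL}$, where $\lambda=\sum_\alpha\lambda_\alpha$.

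If all row sums $\lambda_\alpha$ are equal, then $\ell$ is constant. The two statements then coincide, provided $\lambda$ is read as the common row sum.

For unequal row sums, the printed potential also needs correction. Take $F=0$, $d=3$, $\lambda_{12}=\lambda_{23}=1$ and $\lambda_{13}=0$. The ground state is $(\frac12,\frac1{\sqrt2},\frac12)^{\otimes N}$. Thus $h_N^2$ is a multinomial law, and $\psi$ is minimized at $(\frac14,\frac12,\frac14)$. But $V^{\rm IL}$ is minimized only at $(\frac13,\frac13,\frac13)$.

The discrepancy comes from the Feynman–Kac formula in [IL, §2.2], which treats the total jump rate as constant. That formula is exact for the operator
$$\mathcal H_N+N\big(\ell(M^N)-\lambda\big).$$
For this operator, apply our theorem with $F-\ell+\lambda$ in place of $F$. The potential becomes $V^{\rm IL}-\lambda$, and we obtain every assertion of Theorem A exactly as printed. The substitution is a bijection on polynomials, so the two normalizations cover the same class of models.
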